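\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Trap}{\operatorname{Trap}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Arithmetic zeta functions and geodesic flows]
{Realizing Arithmetic Zeta Functions\\
by Smooth Geodesic Flows\\
in Dimension at Least Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

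\begin{abstract}
For every $N\geq7$ we construct a $C^\infty$ Riemannian metric on $\R^N$,
Euclidean outside a compact set, with exactly one primitive closed geodesic of
length $\log p$ for each prime $p$ and with no other primitive closed geodesic.
Its Ruelle zeta function is therefore the Riemann zeta function,
\[
 \prod_\gamma\bigl(1-e^{-s\ell(\gamma)}\bigr)^{-1}=\zeta(s),
\]
and its trapped set has topological entropy one. The zeta function of any
positive-dimensional scheme of finite type over $\Z$ is realized in the same
way. A nonreversible version gives a smooth Hamiltonian system with the
energy-independent periods required of the ``Riemann dynamics'' of Berry and
Keating. The result is sharp in the following sense. Every small perturbation
of $(\log p)$ that decays faster than all powers of $p$ is also realized. For
each fixed $M$, almost no perturbation of size $p^{-M}$ occurs among the periods
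of a smooth geodesic or Reeb flow on a compact set, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

The analogy between prime numbers and closed orbits has long raised the
question of whether the primes actually are the closed orbits of some
mechanical system. In one direction the analogy is a theorem: Parry and
Pollicott showed that the closed orbits in a weak-mixing basic set of an
Axiom~A flow obey a prime number theorem \cite{ParryPollicott}. In the other
direction, Berry compared the explicit formula for the Riemann zeros with the
Gutzwiller trace formula, and was led to postulate a classical Hamiltonian
system with one primitive periodic orbit of period $\log p$ for each prime $p$
\cite{Berry}. This paper concerns the existence of such a system.

All manifolds, functions and tensors below are $C^\infty$. For a complete
Riemannian metric $g$, let $\mathscr P(g)$ be the set of its unoriented
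primitive closed geodesics, and let
\[
 Z_g(s):=\prod_{\gamma\in\mathscr P(g)}\bigl(1-e^{-s\ell(\gamma)}\bigr)^{-1}
\]
be its \emph{Ruelle zeta function}, where $\ell$ denotes length. The
\emph{trapped set} $\Trap(g)$ consists of the unit tangent vectors whose
geodesic stays in a compact set for all $t\in\R$.

Berry and Keating listed several conjectural properties of the hypothetical
``Riemann dynamics'' \cite[\S6]{BerryKeating}. We single out the one in which
the primes appear.

\begin{problem}[after Berry and Keating]
Is there a smooth Hamiltonian system with finitely many degrees of freedom such
that, independently of the energy,
\[
 \begin{gathered}
 \text{the primitive periodic orbits are in bijection with the primes,}\\
 \text{and the orbit corresponding to $p$ has period $\log p$?}
 \end{gathered}
 \tag{P}\label{P}
\]
\end{problem}

Independence of the energy holds automatically when the Hamiltonian is
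homogeneous of degree one in the momenta, as it is for a geodesic flow. The
periods are then critical values of an action functional, so they cannot be
adjusted freely by a time change. Condition \eqref{P} prescribes about $e^L/L$
such values below $L$, each with infinite precision.
Theorem~\ref{thm:random} shows that a typical prescription of this kind cannot
be met on a compact set.

Earlier models give up either the periods or the smooth finite-dimensional
phase space. The Hamiltonian $xp$ discussed in \cite{BerryKeating} accounts for
the mean density of the zeros, but it has no nonconstant periodic orbit.
Kuipers, Hummel, and Richter reproduced the oscillating part of the density
with an infinite family of quantum graphs whose bond lengths are built from the
numbers $\log p$ \cite{KHR}.

A second line of work starts from arithmetic. Orbits of length $\log p$ occur in
Connes's adele class space, which is a singular quotient \cite{Connes}.
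Deninger's program asks for flows whose closed orbits correspond to the closed
points $x$ of an arithmetic scheme and have length $\log N(x)$, where $N(x)$ is
the cardinality of the residue field; see \cite{DeningerSurvey}. The systems he
constructed are infinite-dimensional, and a closed point corresponds to a
compact packet of periodic orbits \cite{DeningerSchemes}.

A third line consists of smooth realization theorems. Windsor showed that every
sequence counting the periodic points of some map also counts those of a smooth
diffeomorphism of the torus \cite{Windsor}; there the periods are integers.
Lin and Tian turned prescribed minimal subshifts of a horseshoe into isolated
invariant sets, by adding a monotone drift that vanishes on the subshift
\cite{LinTian}. Bangert and R\"ottgen used a foliation by convex spheres, with a
degenerate second fundamental form along one leaf, to construct a Riemannian
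four-ball with a trapped geodesic and no closed geodesic
\cite{BangertRottgen}. We use both of these last two techniques. We know of no
earlier smooth finite-dimensional Hamiltonian system satisfying \eqref{P}.

To state the results, call a sequence $(\ell_j)_{j\geq1}$ \emph{admissible} if
\[
 \ell_j=\log n_j+\varepsilon_j,
\]
where the $n_j\geq2$ are integers tending to infinity,
$|\varepsilon_j|\leq1/4$, and $\varepsilon_j=O\bigl((jn_j)^{-M}\bigr)$ for every
$M$. Repetitions among the $n_j$ are allowed. The main example is
$\ell_j=\log p_j$, where $p_j$ is the $j$th prime.

\subsection{Main results}

\begin{theorem}
\label{thm:main}
Let $N\geq7$ and let $(\ell_j)$ be admissible. There is a $C^\infty$ Riemannian
metric $g$ on $\R^N$, Euclidean outside a compact set, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\mathscr P(g)$ consists of pairwise disjoint simple closed
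      geodesics $\gamma_j$, $j\geq1$, and $\ell(\gamma_j)=\ell_j$.
\item The set $\Trap(g)$ is compact. If $\ell_j=\log p_j$, then the geodesic
      flow on $\Trap(g)$ has topological entropy $1$.
\end{enumerate}
\end{theorem}

Taking $\varepsilon_j=0$ gives the zeta functions of arithmetic geometry.

\begin{corollary}
\label{cor:zeta}
Let $\mathscr X$ be a scheme of finite type over $\Z$ of positive dimension, and
let $N\geq7$. There are a $C^\infty$ metric $g$ on $\R^N$, Euclidean outside a
compact set, and a bijection $x\mapsto\gamma_x$ from the closed points of
$\mathscr X$ onto $\mathscr P(g)$ such that $\ell(\gamma_x)=\log N(x)$. Thus
\[
 Z_g(s)=\zeta_{\mathscr X}(s).
\]
In particular, the Riemann zeta function and all Dedekind zeta functions are
Ruelle zeta functions of smooth metrics on $\R^7$.
\end{corollary}

A Riemannian geodesic flow is reversible, so each element of $\mathscr P(g)$
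gives two periodic orbits. Part~(i) of the next theorem removes one of them, and
answers the Problem affirmatively. Part~(ii) makes the energy levels compact, at
the cost of replacing each orbit by a circle of orbits.

\begin{theorem}
\label{thm:hamiltonian}
Let $(\ell_j)$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $N\geq7$ there is a positive $C^\infty$ function $H(q,\pi)$ on
      $\R^N\times(\R^N\setminus\{0\})\subset T^*\R^N$, homogeneous of degree one
      in $\pi$ and equal to $|\pi|$ for large $|q|$, with the following
      property. On every level $\{H=E\}$, $E>0$, the primitive periodic orbits
      are in bijection with the indices $j$, and the $j$th has period $\ell_j$.
      The function $H$ is the dual norm of a Finsler metric.
\item There are a translation-invariant symplectic form on $\T^{17}\times\R$
      and a proper $C^\infty$ function $\widehat H$ without critical points
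      such that, for every $E\in[1,2]$, the periodic points in
      $\{\widehat H=E\}$ form a disjoint union of two-tori indexed by $j$. The
      $j$th torus is filled by orbits of minimal period $\ell_j$.
\end{enumerate}
\end{theorem}

These constructions use the fact that $e^{\ell_j}$ is extremely close to an
integer, and the required closeness cannot be relaxed to any fixed power. Call a
vector field $X$ \emph{geodesible} if there is a one-form $\alpha$ with
\begin{equation}
\label{eq:geodesible}
 \alpha(X)=1,\qquad \iota_Xd\alpha=0.
\end{equation}
Reeb vector fields are geodesible. So, in particular, are the generators of
Riemannian and Finsler geodesic flows on unit tangent bundles.

\begin{theorem}
\label{thm:random}
Fix $M>0$. Let $u_p$, for $p$ prime, be independent random variables uniformly
distributed in $[0,1]$, and put
\[
 \ell_p=\log p+u_p\,p^{-M}.
\]
Almost surely the following holds. For every $C^\infty$ geodesible vector field
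on any manifold, and every compact subset of that manifold, infinitely many of
the $\ell_p$ are not periods of closed orbits contained in that subset.
\end{theorem}

\begin{remark}
We settle only the requirement \eqref{P} on the periods. Berry and Keating also
ask for bounded motion, for prescribed instability exponents and Maslov phases,
and for quasi-one-dimensional dynamics. The energy levels in
Theorem~\ref{thm:hamiltonian}(i) are not compact, and the orbits in
Theorem~\ref{thm:hamiltonian}(ii) are not isolated. The construction also has
neutral directions, so we do not obtain the amplitudes of the explicit formula.
Nothing here bears on the location of the zeros of $\zeta$, and we do not claim
that the dimension seven is optimal.
\end{remark}

\medskip
\noindent\textbf{Proof strategy and organization.}
We write the binary digits of an integer $n$ along a periodic orbit of a
horseshoe and mark the first digit. A contracting coordinate driven by the
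horseshoe takes the value $n/(2^k-1)$ at the marker, where $k$ is the number of
digits. One smooth roof function therefore produces all the periods $\log n$ at
once. A conjugate expanding coordinate supplies the one-form in
\eqref{eq:geodesible}. The closure of the selected orbits might contain unwanted
periodic orbits, and we exclude them by writing a piece of the Thue--Morse
sequence beside the digits.

We then place the suspended set $K$ in the unit sphere of $\R^N$ and choose a
metric for which its orbits are geodesics. The concentric spheres are made
strictly convex except along $K$. The radius is then convex along every
geodesic, and no geodesic outside $K$ is trapped.

For Theorem~\ref{thm:random}, a quantitative Sard theorem shows that the
approximate periods of one geodesible field form a very small set. A count of
smooth vector fields up to exponentially small errors shows that there are too
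few of these sets to contain a random sequence.

Section~\ref{sec:preliminaries} collects the symbolic and analytic tools.
Theorem~\ref{thm:main}, Corollary~\ref{cor:zeta}, and
Theorem~\ref{thm:hamiltonian} are proved in Section~\ref{sec:construction}, and
Theorem~\ref{thm:random} in Section~\ref{sec:random}.

\section{Preliminaries}
\label{sec:preliminaries}

The first three subsections are used for the constructions. The fourth is used
only in Section~\ref{sec:random}.

\subsection{Coding integers by periodic sequences}

Let $\mathcal A=\{0,1\}^3$, and let $\sigma$ be the left shift on
$\mathcal A^{\Z}$. We write the letters of $\omega\in\mathcal A^{\Z}$ as
$\omega_i=(b_i,\mu_i,\vartheta_i)$, and call $i$ a \emph{marker} if $\mu_i=1$.

Let $t_0t_1t_2\cdots$ be the Thue--Morse sequence. It contains no cube $vvv$ of a
nonempty word $v$ \cite[Chapter~2]{Lothaire}. For each $m$ it is a concatenation
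of copies of two words of length $2^m$. It therefore has at most $4\cdot2^m$
factors of length $2^m$, and the subshift that it generates has entropy zero.

For an integer $n\geq2$, define $k=k(n)\geq2$ by $2^{k-1}\leq n<2^k$, and write
$n=\sum_{i=0}^{k-1}b_i2^i$ with $b_i\in\{0,1\}$. Let $\omega(n)$ be the
$k$-periodic sequence with
\[
 \omega(n)_0=(b_0,1,t_0),
 \qquad
 \omega(n)_i=(b_i,0,t_i)\quad(0<i<k).
\]
Its markers are the multiples of $k$, so its minimal period is $k$.

\begin{lemma}
\label{lem:limits}
Suppose that $m_\nu\to\infty$ and $\sigma^{i_\nu}\omega(m_\nu)\to\omega$. Then
$\omega$ has at most one marker and is not periodic. If it has no marker, then
every finite block of its third track $(\vartheta_i)$ occurs in the Thue--Morse
sequence.
\end{lemma}

\begin{proof}
The distance $k(m_\nu)$ between consecutive markers tends to infinity, so
$\omega$ has at most one marker. A block of $\omega(m_\nu)$ without a marker lies
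between two consecutive markers, so its third track occurs in the Thue--Morse
sequence. This gives the last assertion. If $\omega$ were periodic, it would
have no marker and its third track would contain a cube, which is impossible.
\end{proof}

\subsection{Horseshoes and zero sets}

The next two facts are standard. The horseshoe is constructed in detail in
\cite[Lemma~2.2]{LinTian}. The isotopy exists by Smale's theorem that every
orientation-preserving diffeomorphism of $S^2$ is smoothly isotopic to the
identity \cite{Smale}.

\begin{lemma}
\label{lem:horseshoe}
There are a diffeomorphism $G$ of $S^2$, smoothly isotopic to the identity, and
a topological embedding $\Theta:\mathcal A^{\Z}\to S^2$ such that
$\Theta\circ\sigma=G\circ\Theta$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~2.29]{Lee}}]
\label{lem:zero-set}
Every closed subset of a smooth manifold is the zero set of a nonnegative smooth
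function.
\end{lemma}

\subsection{Flat interpolation of small corrections}

Until the end of Section~\ref{sec:construction}, fix an admissible sequence and
put $k_j=k(n_j)$. Call a smooth function or form \emph{flat} on a set if it
vanishes there together with all its derivatives.

\begin{lemma}
\label{lem:flat}
There are distinct numbers $c_j>0$ with $c_j\to0$ and a function
$f\in C^\infty(\R)$ such that $f'$ is flat on $\{0\}\cup\{c_j:j\geq1\}$ and
\[
 f(c_j)=\log\bigl(1-2^{-k_j}\bigr)+\varepsilon_j\qquad(j\geq1).
\]
\end{lemma}

\begin{proof}
Put $\delta_m=1/(4m^2)$. The open intervals $I_m$ with center $1/m$ and radius
$\delta_m$, $m\geq1$, are pairwise disjoint. Set
\[
 c_j=\frac1{k_j}+\frac{\delta_{k_j}}{4j},
 \qquad
 \delta_j'=\frac{\delta_{k_j}\delta_j}{4}.
\]
The interval with center $c_j$ and radius $\delta_j'$ is the image of $I_j$
under $c\mapsto1/k_j+\delta_{k_j}c/4$. It therefore lies in the middle half of
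$I_{k_j}$, and these intervals are pairwise disjoint. Since $k_j\to\infty$, we
have $c_j\to0$.

Choose $\beta\in C_c^\infty((-1,1))$ equal to $1$ on $[-1/2,1/2]$, and define
\[
 f(c)=\sum_{k\geq2}\log\bigl(1-2^{-k}\bigr)\,
        \beta\Bigl(\frac{c-1/k}{\delta_k}\Bigr)
      +\sum_{j\geq1}\varepsilon_j\,\beta\Bigl(\frac{c-c_j}{\delta_j'}\Bigr).
\]
The $C^r$ norms of the terms are $O(2^{-k}k^{2r})$ and
$O(|\varepsilon_j|(jk_j)^{2r})$, respectively. As $k_j\leq n_j$, both series
converge in $C^r$ for every $r$. Each term is constant near $0$ and near each
$c_i$, which gives the flatness. At $c_j$, only the term $k=k_j$ of the first
series and the $j$th term of the second contribute.
\end{proof}

\subsection{Near-critical values and nets}

We use the following special case of Yomdin's quantitative Sard theorem.

\begin{lemma}[{\cite{Yomdin}}]
\label{lem:sard}
For integers $m,k\geq1$ there is a constant $C$ with the following property. If
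$W$ is a real function on the closed unit ball of $\R^m$ with
$\|W\|_{C^k}\leq1$, and $0<\eta\leq1$, then $W(\{|DW|\leq\eta\})$ can be covered
by at most $C\eta^{-m/k}$ intervals of length $\eta$.
\end{lemma}

We also use the Kolmogorov--Tikhomirov estimate.

\begin{lemma}[{\cite{KolmogorovTikhomirov}}]
\label{lem:net}
Let $\mathscr F$ be a $C^r$-bounded family of maps $\R^d\to\R^d$ supported in a
fixed ball, where $r\geq1$. There is a constant $C$ such that, for
$0<\delta\leq1$, the family $\mathscr F$ has a subset of cardinality at most
$\exp(C\delta^{-d/r})$ that is $\delta$-dense in $\mathscr F$ for the uniform
norm.
\end{lemma}

\section{The trapped-set construction}
\label{sec:construction}

We first build a map and a roof function with the required periods, and then
suspend them. Finally we make the suspension the trapped set of a metric.

Let $\Omega\subset\mathcal A^{\Z}\times\R$ be the closure of
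\[
 \{(\sigma^i\omega(n_j),c_j):i\in\Z,\ j\geq1\}.
\]
It is compact, totally disconnected, and invariant under $\sigma\times\id$. Each
$c_j$ is isolated in $\{0\}\cup\{c_i:i\geq1\}$. Hence the part of $\Omega$ over
$c_j$ is a single periodic orbit $O_j$, of minimal period $k_j$. By
Lemma~\ref{lem:limits}, the part over $0$ contains no periodic point. Let
$\Omega_0\subset\Omega$ be the compact invariant set of points without markers.

\begin{lemma}
\label{lem:register}
Let $P=S^2\times\R^3$. There are a diffeomorphism $F$ of $P$ smoothly isotopic to
the identity, a compact $F$-invariant set $\Lambda$, a one-form $\lambda$, and a
bounded smooth function $\tau\geq1/10$ on $P$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system $(\Lambda,F)$ is conjugate to $(\Omega,\sigma\times\id)$.
\item Under this conjugacy, the sum of $\tau$ over $O_j$ is $\ell_j$, and
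      $\tau=\log2$ on $\Omega_0$.
\item The form $F^*\lambda-\lambda-d\tau$ is flat on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G$ and $\Theta$ from Lemma~\ref{lem:horseshoe}, and put
$\Gamma=\Theta(\mathcal A^{\Z})$. The images of the eight cylinders determined by
$\omega_0$ are disjoint compact sets. Hence there are smooth functions $b,\mu$ on
$S^2$, locally constant near $\Gamma$, with $b(\Theta\omega)=b_0$ and
$\mu(\Theta\omega)=\mu_0$. Choose $S\in C_c^\infty(\R)$ with $S(x)=\log x$ on
$[1/2,1]$. In coordinates $(w,x,\xi,c)$ on $P$, define
\[
 F(w,x,\xi,c)
 =\Bigl(Gw,\ \frac{x+b(w)}2,\ 2\bigl(\xi+\mu(w)S'(x)\bigr),\ c\Bigr),
 \qquad
 \lambda=\xi\,dx.
\]
If $(G_s)_{0\leq s\leq1}$ is an isotopy from the identity to $G$, then the
triangular maps
\[
 (w,x,\xi,c)\longmapsto
 \bigl(G_sw,\ 2^{-s}(x+sb(w)),\ 2^s(\xi+s\mu(w)S'(x)),\ c\bigr)
\]
are diffeomorphisms, and they join the identity to $F$.

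For $\omega\in\mathcal A^{\Z}$, put
\[
 x(\omega)=\sum_{i\geq1}2^{-i}b_{-i},
 \qquad
 \xi(\omega)=-\sum_{i\geq0}2^{-i}\mu_i\,S'\bigl(x(\sigma^i\omega)\bigr).
\]
Both series converge uniformly, and
\[
 x(\sigma\omega)=\frac{x(\omega)+b_0}2,
 \qquad
 \xi(\sigma\omega)=2\bigl(\xi(\omega)+\mu_0S'(x(\omega))\bigr).
\]
Thus $(\omega,c)\mapsto(\Theta\omega,x(\omega),\xi(\omega),c)$ is an equivariant
embedding of $\Omega$ in $P$. Let $\Lambda$ be its image. This gives~(i).

With $f$ as in Lemma~\ref{lem:flat}, set
\[
 \tau_0=\log2+\mu(w)\bigl(S(x)+f(c)\bigr)+\tfrac12\bigl(\mu(w)-\mu(Gw)\bigr).
\]
Clearly $\tau_0=\log2$ on $\Omega_0$. Fix $j$, and write $n=n_j$ and $k=k_j$. The
only point of $O_j$ at which $\mu(w)=1$ is $(\omega(n),c_j)$. At that point
\[
 x=\frac1{1-2^{-k}}\sum_{i=1}^{k}2^{-i}b_{k-i}
  =\frac n{2^k-1}\in\Bigl[\frac12,1\Bigr],
\]
and therefore
\[
 S(x)+f(c_j)=\log\frac n{2^k}+\varepsilon_j.
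\]
The last term of $\tau_0$ sums to zero over any periodic orbit. Consequently,
\[
 \sum_{O_j}\tau_0=k\log2+\log\frac n{2^k}+\varepsilon_j=\ell_j.
\]

At the marked point we have $\mu(Gw)=0$, because $k\geq2$. Hence
\[
 \tau_0=\log(2n/2^k)+\varepsilon_j+\tfrac12\geq\tfrac14
\]
there. At the other points of $O_j$ we have $\tau_0\geq\log2-1/2>1/6$. The orbits
$O_j$ are dense in $\Lambda$, so $\tau_0\geq1/6$ on $\Lambda$. We may thus choose
a bounded smooth $\tau\geq1/10$ that equals $\tau_0$ near $\Lambda$. This
gives~(ii).

Finally, $b$, $\mu$, and $\mu\circ G$ are locally constant near $\Gamma$. Near
$\Lambda$ we therefore have
\[
 F^*\lambda=\lambda+\mu S'(x)\,dx,
 \qquad
 d\tau=\mu S'(x)\,dx+\mu f'(c)\,dc.
\]
Thus $F^*\lambda-\lambda-d\tau=-\mu f'(c)\,dc$, which is flat on $\Lambda$ by
Lemma~\ref{lem:flat}.
\end{proof}

Property~(iii) is what makes the suspension geodesible along the orbits that we
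keep.

\begin{lemma}
\label{lem:suspension}
Let $N\geq7$. There are an open set $U\subset S^{N-1}$, a vector field $X$ and a
one-form $\alpha$ on $U$, and a compact $X$-invariant set $K\subset U$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the flow on $K$ is conjugate, with time preserved, to the suspension of
      $F|_\Lambda$ with roof function $\tau$;
\item $\alpha(X)=1$ on $U$, and $\iota_Xd\alpha=0$ at every point of $K$;
\item every $C^1$ curve contained in $K$ is everywhere tangent to $\R X$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $P\times\R$, put $T(z,t)=(Fz,t-\tau(z))$ and $\alpha_0=dt+\lambda$. Since
$\tau\geq1/10$, the map $T$ generates a free and proper action of $\Z$, and this
action preserves $\partial_t$. Let $Y$ be the quotient, $X$ the image of
$\partial_t$, and $K$ the image of $\Lambda\times\R$. Then (i) holds by
definition. A curve in $K$ lifts locally to $\Lambda\times\R$, and $\Lambda$ is
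totally disconnected. This gives~(iii).

Choose a smooth function $\upsilon:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and
to $1$ on $[1,\infty)$, and put $e(z,t)=\upsilon(t)-\upsilon(t-\tau(z))$. The sum
$\sum_{i\in\Z}e\circ T^i$ is locally finite and telescopes to $1$. Hence
\[
 \alpha=\sum_{i\in\Z}(e\circ T^i)\,(T^i)^*\alpha_0
\]
is a $T$-invariant one-form with $\alpha(\partial_t)=1$. We have
\[
 T^*\alpha_0-\alpha_0=F^*\lambda-\lambda-d\tau,
\]
which is flat on the $T$-invariant set $\Lambda\times\R$. The same is then true
of each $(T^i)^*\alpha_0-\alpha_0$, and hence of $\alpha-\alpha_0$. Since
$\iota_{\partial_t}d\alpha_0=0$, the induced form on $Y$ satisfies~(ii).

The manifold $Y$ is diffeomorphic to the mapping torus of $F$. As $F$ is isotopic
to the identity, $Y\cong S^1\times S^2\times\R^3$. Now $S^2\times\R$ is
diffeomorphic to an open subset of $\R^3$, and $S^1\times\R^3$ to an open subset
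of $\R^4$. Therefore $Y\times\R^{N-7}$ is diffeomorphic to an open set
$U\subset\R^{N-1}\subset S^{N-1}$. Extend $X$ and $\alpha$ trivially to this
product, and replace $K$ by $K\times\{0\}$.
\end{proof}

The next proposition combines the convex spheres of Bangert and R\"ottgen
\cite{BangertRottgen} with the prescribed zero set of Lin and Tian
\cite[Proposition~3.3]{LinTian}. Its first step is the classical geodesibility
criterion of Gluck and Sullivan \cite{Gluck,Sullivan}.

\begin{proposition}
\label{prop:trapping}
Let $U$, $X$, $\alpha$, and $K$ be as in Lemma~\ref{lem:suspension}. In polar
coordinates $(r,y)\in(0,\infty)\times S^{N-1}$, there is a metric
$g=dr^2+g_r$ on $\R^N$, Euclidean near the origin and outside a compact set, with
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form $\partial_rg_r$ vanishes on $\{1\}\times K$ and is positive
      definite everywhere else.
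\item Near $K$ one has $g_1(X,\cdot)=\alpha$.
\item The orbits of $X$ in $\{1\}\times K$ are unit-speed geodesics of $g$, and
      \[
       \Trap(g)=\{\pm X(y):y\in K\}.
      \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g_S$ be the round metric, and put $\Pi v=v-\alpha(v)X$ for $v\in TU$. Choose
a Riemannian metric $h$ on $S^{N-1}$ that agrees near $K$ with
\[
 \alpha\otimes\alpha+g_S(\Pi\,\cdot,\Pi\,\cdot).
\]
Near $K$ we have $h(X,\cdot)=\alpha$ and $h(X,X)=1$. The identity
\[
 \iota_Xd\alpha=h(\nabla_XX,\cdot)-\tfrac12\,d\bigl(h(X,X)\bigr)
\]
shows that $\nabla_XX=0$ on $K$. Thus the orbits in $K$ are unit-speed geodesics
of~$h$.

By Lemma~\ref{lem:zero-set}, there is a smooth $\rho:S^{N-1}\to[0,1]$ with
$\rho^{-1}(0)=K$. For $|r-1|\leq1/2$, put
\[
 h_r=\bigl(1+(r-1)\rho+(r-1)^3\bigr)h,
\]
so that $\frac38h\leq h_r\leq\frac{13}8h$. Choose a smooth function $a$ on
$[0,\infty)$ with $a'>0$, with $a(r)=r$ for small and for large $r$, and with
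\[
 a(3/4)^2g_S\leq\tfrac38h,
 \qquad
 a(5/4)^2g_S\geq\tfrac{13}8h.
\]
Let $\chi:\R\to[0,1]$ be smooth, supported in $(1/2,3/2)$, equal to $1$ on
$[3/4,5/4]$, nondecreasing for $r\leq1$, and nonincreasing for $r\geq1$. Define
\[
 g_r=(1-\chi(r))\,a(r)^2g_S+\chi(r)\,h_r.
\]
Then $g=dr^2+g_r$ is Euclidean for small and for large $r$. Since $g_1=h$,
property~(ii) holds. Moreover,
\[
 \partial_rg_r
 =2(1-\chi)aa'g_S+\chi\bigl(\rho+3(r-1)^2\bigr)h+\chi'\,(h_r-a^2g_S).
\]
All three terms are nonnegative, the last by the choice of $a$. The sum of the
first two is positive definite unless $r=1$ and $\rho=0$, and in that case all
three vanish. This proves~(i).

Away from the origin, a geodesic $(r(t),y(t))$ of $g$ satisfies
\begin{equation}
\label{eq:radial}
 \ddot r=\tfrac12(\partial_rg_r)(\dot y,\dot y)\geq0.
\end{equation}
Near the origin the metric is Euclidean. Hence $r$ is a convex function of $t$
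along every geodesic. If a unit-speed geodesic is bounded for all $t\in\R$, then
$r$ is constant. The constant is positive and $\dot y\neq0$, so \eqref{eq:radial}
and (i) force $r=1$ and $y(t)\in K$ for all $t$. By
Lemma~\ref{lem:suspension}(iii), $\dot y=\pm X(y)$.

Conversely, let $y(t)$ be an orbit of $X$ in $K$, and let $r\equiv1$. The
tangential geodesic equations reduce to those of $h$, which are satisfied. The
radial equation in \eqref{eq:radial} holds by~(i). This proves~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be given by Proposition~\ref{prop:trapping}. Its trapped set is compact
and consists of two disjoint copies of $K$, carrying the flows of $X$ and $-X$.
Every closed geodesic is trapped, so $\mathscr P(g)$ is the set of closed orbits
of $X$ in $K$. These are simple and pairwise disjoint. They correspond to the
periodic orbits $O_j$ of $\Omega$, and their lengths are the $\ell_j$ by
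Lemma~\ref{lem:register}(ii). This proves~(i) and the compactness in~(ii).

Suppose now that $\ell_j=\log p_j$, with $n_j=p_j$ and $\varepsilon_j=0$. By the
variational principle and Abramov's formula \cite{Abramov}, the entropy of the
flow on $K$ is
\[
 \sup_\nu\frac{h_\nu(\sigma\times\id)}{\int\tau\,d\nu},
\]
where $\nu$ ranges over the ergodic measures on $\Omega$. Such a measure either
lives on some $O_j$ and has entropy zero, or lives over $c=0$. In the second case
almost every point has at most one marker, by Lemma~\ref{lem:limits}, and hence
none, by Poincar\'e recurrence. Since $\tau=\log2$ on $\Omega_0$, it remains to
show that $\htop(\Omega_0)=\log2$.

On $\Omega_0$ the second track is constant and the third lies in the Thue--Morse
subshift. Thus $\htop(\Omega_0)\leq\log2$. For the reverse inequality, let
$(b_i)\in\{0,1\}^{\Z}$ and $m\geq1$. By Dirichlet's theorem, there is a prime
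$q_m>2^{2m+2}$ whose lowest $2m+2$ binary digits are, in increasing order of
position,
\[
 1,\ b_{-m},\ \dots,\ b_m.
\]
For $|i|\leq m$, the sequence $\sigma^{m+1}\omega(q_m)$ has first track $b_i$ and
no marker. Passing to a convergent subsequence gives a point of $\Omega_0$ with
first track $(b_i)$. Hence $\Omega_0$ factors onto the full two-shift, and
$\htop(\Omega_0)\geq\log2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
The scheme $\mathscr X$ has infinitely many closed points, and only finitely many
of any given norm. Enumerate them as $x_j$. Then $\ell_j=\log N(x_j)$ is
admissible. For the metric of Theorem~\ref{thm:main}, the product $Z_g(s)$ agrees
factor by factor with $\zeta_{\mathscr X}(s)=\prod_x(1-N(x)^{-s})^{-1}$.
\end{proof}

In part~(ii) of the next proof we use a constant symplectic form with an
irrational characteristic direction, a device due to Zehnder \cite{Zehnder}.

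\begin{proof}[Proof of Theorem~\ref{thm:hamiltonian}]
Let $g$ be as above. Write covectors as $u\,dr+v$ with $v\in T^*_yS^{N-1}$, and
let
\[
 H_g=\bigl(u^2+g_r^{-1}(v,v)\bigr)^{1/2}.
\]
On each positive level, $H_g$ generates the unit-speed geodesic flow. By
Proposition~\ref{prop:trapping}, the trapped covectors of energy $E$ are those
with $r=1$, $y\in K$, $u=0$, and $v=\pm E\alpha_y$. Also $-\partial_rH_g\geq0$,
with equality exactly when $v=0$ or $(r,y)\in\{1\}\times K$.

(i) Choose a smooth function $\kappa(y,u,v)\geq0$, homogeneous of degree one in
$(u,v)\neq0$, which vanishes near $\{v=0\}$ and satisfies
\[
 \kappa(y,0,\alpha_y)=0,
 \qquad
 \kappa(y,0,-\alpha_y)>0
 \qquad(y\in K).
\]
Choose $\psi\in C_c^\infty((1/2,3/2))$ with $\psi'(1)>0$, and put
\[
 H=H_g-\delta\,\psi(r)\,\kappa(y,u,v).
\]
For small $\delta>0$, the function $H$ is positive and $H^2$ has positive definite
Hessian on the fibers. Thus $H$ is dual to a Finsler metric. Along its flow,
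\[
 \dot u=-\partial_rH_g+\delta\,\psi'(r)\,\kappa.
\]
Consider the compact subset of $\{H_g=1\}\cap\operatorname{supp}\kappa$ on which
$|r-1|\leq1/2$ and $\psi'(r)\leq0$. There $r\neq1$ and $v\neq0$, so
$-\partial_rH_g$ has a positive lower bound. After decreasing $\delta$, it
follows that $\dot u\geq0$ everywhere, with equality only if
\begin{equation}
\label{eq:equality}
 v=0,
 \qquad\text{or}\qquad
 r=1,\quad y\in K,\quad\kappa=0.
\end{equation}

The covectors with $v=0$, and those based at the origin, lie on the radial lines.
These are unbounded orbits of $H$, because $H=H_g$ near them. A periodic orbit
therefore avoids them. Along it $u$ is periodic and nondecreasing, so the second
alternative in \eqref{eq:equality} holds at all times. Since $\kappa\geq0$, we
have $d\kappa=0$, and hence $dH=dH_g$, wherever $\kappa=0$. The periodic orbits
of $H$ are thus exactly the periodic orbits of $H_g$ on which $\kappa$ vanishes.
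On the level $E$, these are the lifts of the $\gamma_j$ with $v=E\alpha_y$, and
their periods are the $\ell_j$.

(ii) Take $N=7$, and let $\mathscr K\subset T^*\R^7=\R^{14}$ be the compact
$H_g$-invariant set
\[
 \mathscr K=\{r=1,\ y\in K,\ u=0,\ v=E\alpha_y,\ 1\leq E\leq2\}.
\]
Dividing by a large multiple of $\Z^{14}$, regard a neighborhood of $\mathscr K$
as an open subset of a symplectic torus $(\T^{14},\varpi_0)$. Choose
$H_0\in C^\infty(\T^{14})$ equal to $H_g$ near $\mathscr K$. On
$\T^{14}\times(\R/\Z)^3\times\R$, with coordinates
$(z,\theta_0,\theta_1,\theta_2,J)$, put
\[
 \begin{aligned}
 \varpi&=\varpi_0+dJ\wedge d\theta_0
         +d\theta_2\wedge\bigl(d\theta_1-\sqrt2\,d\theta_0\bigr),\\
 \widehat H&=H_0(z)+J\,\widehat\rho(z,\theta_0,\theta_1)+J^3.
 \end{aligned}
\]
Here $\widehat\rho\geq0$ is a smooth function with zero set
$\mathscr K\times\{(0,0)\}$, given by Lemma~\ref{lem:zero-set}. The function
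$\widehat H$ is proper, and Hamilton's equations include
\[
 \dot\theta_0=\partial_J\widehat H=\widehat\rho+3J^2\geq0,
 \qquad
 \dot\theta_1=\sqrt2\,\dot\theta_0.
\]
Over a period of a periodic orbit, $\theta_0$ and $\theta_1$ increase by integers
$m_0$ and $m_1=\sqrt2\,m_0$. Hence $m_0=0$, and the orbit lies in
\[
 \{\partial_J\widehat H=0\}
 =\{z\in\mathscr K,\ \theta_0=\theta_1=0,\ J=0\}.
\]
On this set $\widehat H=H_g$ and $d\widehat H=dH_g\neq0$. In particular,
$\widehat H$ has no critical point. The flow on this set is that of $H_g$ in $z$,
and it fixes $\theta_2$. The periodic points of energy $E\in[1,2]$ are therefore
the products of the lifts of the $\gamma_j$ with the $\theta_2$-circle.
\end{proof}

\section{Unrealizable sequences near the primes}
\label{sec:random}

Let $Q\subset\R^d$ be a finite union of closed unit lattice cubes, and let $Q^+$
be its open $1$-neighborhood. For an integer $A\geq1$, let $\mathscr C(Q,A)$ be
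the set of smooth vector fields $X$ on $\R^d$, supported in the ball of radius
$A$ about the origin, for which there is a one-form $\alpha$ such that
\eqref{eq:geodesible} holds on $Q^+$ and
\[
 \|X\|_{C^{2d+2}}\leq A,
 \qquad
 \|\alpha\|_{C^{2d+2}}\leq A.
\]
Here the $C^k$ norm is the largest of the uniform operator norms of the
derivatives of order at most $k$.

Let $\varphi_t$ be the flow of $X$. For $L\geq1$ and $0<\eta<1$, let
$\Per(X;L,\eta)$ be the set of $t\in[0,L]$ for which some $x\in Q$ satisfies
\begin{equation}
\label{eq:near-period}
 \varphi_s(x)\in Q^+\quad(0\leq s\leq t),
 \qquad
 |\varphi_t(x)-x|\leq\eta.
\end{equation}
We first show that this set of approximate periods is small.

\begin{lemma}
\label{lem:periods}
There is a constant $C_0=C_0(d,Q,A)>0$ such that, for every
$X\in\mathscr C(Q,A)$, the set $\Per(X;L,\eta)$ is contained in finitely many
intervals of total length at most $e^{C_0L}\eta^{1/2}$.
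\end{lemma}

\begin{proof}
Put $\Psi(x,t)=\varphi_t(x)$ and
\[
 I(x,y)=\int_0^1\alpha_{x+s(y-x)}(y-x)\,ds,
 \qquad
 W(x,t)=t-I\bigl(x,\Psi(x,t)\bigr).
\]
Differentiating under the integral gives
\[
 \bigl|DI_{(x,y)}(v,v')-\alpha_y(v')+\alpha_x(v)\bigr|
 \leq2A\,|x-y|\,\bigl(|v|+|v'|\bigr).
\]
Suppose that $(x,t)$ satisfies \eqref{eq:near-period}. By Cartan's formula, the
Lie derivative of $\alpha$ along $X$ vanishes on $Q^+$. Hence
$\Psi^*\alpha=\alpha+dt$ at $(x,t)$. The main terms in $DW$ therefore cancel, and
\begin{equation}
\label{eq:near-critical}
 |W(x,t)-t|\leq A\eta,
 \qquad
 |DW(x,t)|\leq2A\eta\bigl(1+\|D\Psi(x,t)\|\bigr).
\end{equation}

In what follows, the constants $C_i$ depend only on $d$, $Q$, and $A$. The set
$Q\times[0,L]$ lies in the ball of radius $R=C_1L$ about the origin of
$\R^{d+1}$. By the variational equations and Gronwall's inequality, the
$C^{2d+2}$ norms of $\Psi$ and $W$ on this ball are at most $e^{C_2L}$. In view
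of \eqref{eq:near-critical}, we can choose $D$ with $A\leq D\leq e^{C_3L}$ so
that
\[
 \widetilde W(\cdot)=D^{-1}W(R\,\cdot)
\]
has $C^{2d+2}$ norm at most $1$ on the unit ball, and so that its gradient has
norm at most $\eta$ at $(x,t)/R$ whenever \eqref{eq:near-period} holds.

Apply Lemma~\ref{lem:sard} with $m=d+1$ and $k=2d+2$. The corresponding values
$W(x,t)$ lie in at most $C_4\eta^{-1/2}$ intervals of length $D\eta$. Since
$|W(x,t)-t|\leq D\eta$, tripling these intervals gives a cover of
$\Per(X;L,\eta)$. Its total length is at most $3C_4D\eta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We first reduce to the classes $\mathscr C(Q,A)$. Let $X$ and $\alpha$ satisfy
\eqref{eq:geodesible} on a manifold $Y$, and let $Y_0\subset Y$ be compact. Embed
$Y$ in some $\R^d$, and identify a tubular neighborhood with the normal bundle.
Lift $X$ horizontally by a linear connection, and pull $\alpha$ back by the
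projection. The lifts satisfy \eqref{eq:geodesible}, and the lifted field
restricts to $X$ on the zero section. Multiply both lifts by a compactly
supported function equal to $1$ near $Y_0$, and apply a large dilation of $\R^d$.
We obtain a field in some $\mathscr C(Q,A)$, and every closed orbit of $X$ in
$Y_0$ gives a closed orbit in $Q$ with the same period.

There are countably many triples $(d,Q,A)$, so it suffices to treat one. With
$C_0$ from Lemma~\ref{lem:periods}, put
\[
 C'=2(C_0+M+1),
 \qquad
 C''=C'+A+1,
\]
and fix an integer $r\geq4dC''$. Every field in $\mathscr C(Q,A)$ has finite
$C^r$ norm. By a second countable decomposition, we may restrict to the family
\[
 \mathscr F=\{X\in\mathscr C(Q,A):\|X\|_{C^r}\leq B\}
\]
for a fixed integer $B$.

For a large integer $L$, set $\eta=e^{-C'L}$ and $\delta=e^{-C''L}$. By
Lemma~\ref{lem:net} and the choice of $r$, there is a $\delta$-dense set
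$\mathscr N_L\subset\mathscr F$ with
\[
 \#\mathscr N_L\leq\exp\bigl(Ce^{L/4}\bigr),
\]
where $C$ does not depend on $L$. For $X'\in\mathscr N_L$, let $V(X')$ be the
union of intervals covering $\Per(X';L,\eta)$ given by Lemma~\ref{lem:periods}.
Let $\mathscr Q_L$ be the set of primes in $(e^{L-2},e^{L-1}]$. By the prime
number theorem, $\#\mathscr Q_L\geq e^{L/2}$ for large $L$. Consider the event
\[
 \mathscr E_L=\bigl\{\text{for some }X'\in\mathscr N_L,\
    \ell_p\in V(X')\text{ for all }p\in\mathscr Q_L\bigr\}.
\]
For $p\in\mathscr Q_L$, the density of $\ell_p$ is at most $e^{ML}$. Hence
\[
 \mathbb P\bigl(\ell_p\in V(X')\bigr)
 \leq e^{ML}e^{C_0L}\eta^{1/2}=e^{-L}\leq\tfrac12.
\]
Independence and the union bound give
\[
 \mathbb P(\mathscr E_L)
 \leq\exp\bigl(Ce^{L/4}\bigr)\,2^{-e^{L/2}}\longrightarrow0.
\]

Now suppose that some $X\in\mathscr F$ has a closed orbit in $Q$ of period
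$\ell_p$ for all but finitely many $p$. Choose $X'\in\mathscr N_L$ within
$\delta$ of $X$. By Gronwall's inequality, orbits of $X$ and $X'$ with the same
initial point stay within distance $\delta Le^{AL}\leq\eta$ up to time $L$. Since
$\ell_p\leq L$ for $p\in\mathscr Q_L$, it follows that, for large $L$,
\[
 \ell_p\in\Per(X';L,\eta)\qquad(p\in\mathscr Q_L).
\]
Thus $\mathscr E_L$ occurs for every large $L$. This has probability zero,
because $\mathbb P(\mathscr E_L)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abramov}
L.~M. Abramov, \emph{On the entropy of a flow},
Dokl. Akad. Nauk SSSR \textbf{128} (1959), 873--875.

\bibitem{BangertRottgen}
V.~Bangert and N.~R\"ottgen, \emph{Isoperimetric inequalities for minimal
submanifolds in Riemannian manifolds: a counterexample in higher codimension},
Calc. Var. Partial Differential Equations \textbf{45} (2012), 455--466.

\bibitem{Berry}
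M.~V. Berry, \emph{Riemann's zeta function: a model for quantum chaos?},
Quantum Chaos and Statistical Nuclear Physics, Lecture Notes in Phys.,
vol.~263, Springer, 1986, pp.~1--17.

\bibitem{BerryKeating}
M.~V. Berry and J.~P. Keating, \emph{The Riemann zeros and eigenvalue
asymptotics}, SIAM Rev. \textbf{41} (1999), 236--266.

\bibitem{Connes}
A.~Connes, \emph{Trace formula in noncommutative geometry and the zeros of the
Riemann zeta function}, Selecta Math. (N.S.) \textbf{5} (1999), 29--106.

\bibitem{DeningerSchemes}
C.~Deninger, \emph{Dynamical systems for arithmetic schemes}, arXiv:1807.06400.

\bibitem{DeningerSurvey}
C.~Deninger, \emph{Primes, knots and periodic orbits}, arXiv:2301.11643.

\bibitem{Gluck}
H.~Gluck, \emph{Dynamical behavior of geodesic fields}, Global Theory of
Dynamical Systems, Lecture Notes in Math., vol.~819, Springer, 1980,
pp.~190--215.

\bibitem{KolmogorovTikhomirov}
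A.~N. Kolmogorov and V.~M. Tikhomirov, \emph{$\varepsilon$-entropy and
$\varepsilon$-capacity of sets in function spaces},
Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.

\bibitem{KHR}
J.~Kuipers, Q.~Hummel, and K.~Richter, \emph{Quantum graphs whose spectra mimic
the zeros of the Riemann zeta function}, Phys. Rev. Lett. \textbf{112} (2014),
070406; arXiv:1307.6055.

\bibitem{Lee}
J.~M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed., Springer, 2013.

\bibitem{LinTian}
W.~Lin and X.~Tian, \emph{Realizing prescribed entropy functions by smooth
diffeomorphisms of closed manifolds of dimension at least three},
arXiv:2608.15825.

\bibitem{Lothaire}
M.~Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{ParryPollicott}
W.~Parry and M.~Pollicott, \emph{An analogue of the prime number theorem for
closed orbits of Axiom A flows}, Ann. of Math. (2) \textbf{118} (1983), 573--591.

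\bibitem{Smale}
S.~Smale, \emph{Diffeomorphisms of the $2$-sphere},
Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem{Sullivan}
D.~Sullivan, \emph{A foliation of geodesics is characterized by having no
``tangent homologies''}, J. Pure Appl. Algebra \textbf{13} (1978), 101--104.

\bibitem{Windsor}
A.~Windsor, \emph{Smoothness is not an obstruction to realizability},
Ergodic Theory Dynam. Systems \textbf{28} (2008), 1037--1041.

\bibitem{Yomdin}
Y.~Yomdin, \emph{The geometry of critical and near-critical values of
differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem{Zehnder}
E.~Zehnder, \emph{Remarks on periodic solutions on hypersurfaces}, Periodic
Solutions of Hamiltonian Systems and Related Topics, Reidel, 1987,
pp.~267--279.

\end{thebibliography}

\end{document}
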